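\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Fr}{\on{Fr}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\pdeg}{\on{pardeg}}
\newcommand{\hig}{\mathcal{H}iggs}
\newcommand{\con}{\mathcal{C}onn}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
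\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\good}{\mathrm{vg}}

\title[Non-abelian Hodge for semistable filtered $G$-connections]{Non-abelian Hodge correspondence for semistable filtered $G$-connections on curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve and $G$ a reductive group over an algebraically closed field of pretty good characteristic $p$. We prove that the stack of semistable filtered $G$-connections on $C$ is a twisted form, over the Hitchin base, of the stack of semistable filtered $G$-Higgs bundles on the Frobenius twist $C'$. Weights and residues are arbitrary, and the poles may be irregular, with ramification prime to $p$. The correspondence multiplies the degree of every invariant parabolic reduction by $p$ and preserves the nilpotent orbits of the residues. This extends Shen's theorem for $\on{GL}_n$ with logarithmic poles. A flat-local version holds for every simply connected group in good characteristic. An example shows that the statement is false if no condition is put on $p$.
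\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-abelian Hodge correspondence for punctured Riemann surfaces}
On a compact Riemann surface, the theory of Hitchin, Donaldson, Corlette and Simpson relates flat connections to semistable Higgs bundles of degree zero. When poles are allowed, both kinds of objects must carry weighted filtrations, and their local invariants are related by the table of \cite{Si}. Biquard and Boalch \cite{BB} extended the correspondence to irregular poles. For a reductive structure group, flags have to be replaced by parahoric structures \cite{Bo}. The resulting correspondences are studied in \cite{BGM} for logarithmic poles and in \cite{HS} for irregular ones.

\subsection{Non-abelian Hodge correspondence in positive characteristic}
In characteristic $p$, following Ogus and Vologodsky \cite{OV}, one compares connections on a curve with Higgs bundles on its Frobenius twist. The two stacks are twisted forms of each other over the Hitchin base. This is due to Groechenig \cite{Gr} for $\on{GL}_n$ and to Chen and Zhu \cite{CZ} for reductive groups. An arbitrary twist destroys semistability. De Cataldo, Groechenig and Zhang \cite{dCGZ} found the ``very good'' twists that preserve it for $\on{GL}_n$. Herrero and Zhang \cite{HZ} did so for reductive groups when $p$ does not divide the order of the Weyl group $W$. These semistable results concern connections without poles.

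Logarithmic poles were treated in \cite{Sh1}, \cite{dCZ}, \cite{Ba} and \cite{LS}. Of these, Li and Sun \cite{LS} allow reductive groups and rational weights with denominators prime to $p$, but their correspondence does not address stability. For $\on{GL}_n$, semistable objects were matched in \cite{dCZ} under a condition on the residues. Shen \cite[Theorem 1.1]{Sh2} then obtained a semistable correspondence for $\on{GL}_n$ with arbitrary residue eigenvalues and parabolic weights, governed by an analogue of Simpson's table.

\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $C$ be a smooth connected projective curve over $k$, and let $D\subset C$ be a finite, possibly empty, set of points. Let $G$ be a connected reductive group with maximal torus $T$, roots $\Phi$, and character and cocharacter lattices $X^*$ and $X_*$. The prime $p$ is \emph{pretty good} \cite{He} if it is good for $G$ and neither $X^*/\bZ\Phi$ nor $X_*/\bZ\Phi^\vee$ has $p$-torsion. This holds whenever $p\nmid|W|$. It also holds for $\on{GL}_n$ and every $p$, and for $\on{Sp}_{2n}$ and $\on{SO}_n$ and every odd $p$.

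At each $q\in D$ we take a local coordinate $x$ and a root $z=x^{1/e}$ with $p\nmid e$. We consider connections with a filtration of weight $\beta\in X_*\otimes\bR$ and of local shape
\[
d+\Bigl(\sum_{n\geq 0}B_nz^{-n}+N+\cdots\Bigr)\frac{dx}{x},\qquad B_n\in\ft=\Lie T,\quad N\text{ nilpotent},
\]
and Higgs bundles on $C'$ of the analogous shape; see Definition \ref{def:stacks}. The local data are matched as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & Higgs bundle on $C'$ & Connection on $C$\\ \hline
Weight & $\alpha=(\beta-\nu(B_0))/p$ & $\beta$\\ \hline
Residue, semisimple part & $B'_0=B_0^{[p]}-B_0$ & $B_0$\\ \hline
Residue, nilpotent part & $N^{[p]}-N$ & $N$\\ \hline
Irregular part, $n\geq1$ & $B'_n=B_n^{[p]}-B_{pn}$ & $B_n$\\ \hline
\end{tabular}
\end{center}
The cocharacter $\nu(B_0)$ is defined in Section \ref{sec:table}. For $\on{GL}_n$ the first two rows are the table of \cite{Sh2}. Fix weights and elements $B_n$, $B_n'$ related in this way. Let $\con$ and $\hig$ be the resulting stacks; they map to a common Hitchin base $A$. We construct a smooth Picard stack $\cP^o$ over $A$ and a $\cP^o$-torsor $\cH^{\good}$ for the \'etale topology. The following is proved in Section \ref{sec:main}.

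\begin{thm}\label{thm:intro}
Assume that $p$ is pretty good for $G$. There is an isomorphism of $A$-stacks
\[
\cH^{\good}\times_A^{\cP^o}\hig\cong\con .
\]
It multiplies the parabolic degrees of all invariant parabolic reductions by $p$, and it preserves the conjugacy classes of the nilpotent parts of the residues. For every parabolic degree $d\in\on{Hom}(X^*(G),\bR)$ it restricts to an isomorphism
\[
\cH^{\good}\times_A^{\cP^o}\hig^{\mathrm{ss}}(d)\cong\con^{\mathrm{ss}}(pd),
\]
and likewise for stable objects.
\end{thm}

The main theorem of \cite{Sh2} is the case $G=\on{GL}_n$, $e=1$, $B_n=0$ for $n\geq1$; see Remark \ref{rem:GL}. For $D=\emptyset$ we obtain a semistable correspondence beyond the range $p\nmid|W|$ of \cite{HZ}.

Since \cite{Sh2} needs no condition on $p$, one may hope for the same for every $G$. We show in Section \ref{sec:beyond} that the condition can be weakened, but not removed.

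\begin{thm}\label{thm:flat}
Assume that $p$ is good for $G$ and does not divide the order of $\pi_1(G_{\mathrm{der}})$. Then $\hig$ and $\con$ are isomorphic fppf locally over $A$, by isomorphisms that have the effect on reductions, residues and stability described in Theorem \ref{thm:intro}. In particular this holds for $\on{SL}_n$ and every $p$.
\end{thm}

\begin{prop}\label{prop:example}
For $G=\on{PGL}_2$, $p=2$ and $C=\mathbb P^1$, there are logarithmic types related by the table for which $A$ has a single point, and the semistable loci of the two fibers over this point are not isomorphic.
\end{prop}

We do not treat bad primes, or irregular types whose ramification index is divisible by $p$.

Away from $D$ we use the twisting construction of \cite{CZ}. At $D$ we use a normal form which extends the logarithmic ones of \cite{Bo} and \cite{LS}. The splitting of a residue into an $\bF_p$-part and a complementary part comes from \cite{LS} and \cite{Sh2}, and the series (\ref{eq:s}) appears in \cite[Proposition 2.2]{Sh2}. The idea of cutting out $\cH^{\good}$ by degree conditions is that of \cite{dCGZ}, \cite{dCZ} and \cite{Sh2}.

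The main difficulty is to show that $\cH^{\good}$ meets every fiber. Spectral curves are not available, and the argument of \cite{HZ} uses that $|W|$ is prime to $p$. We prove instead that connected regular centralizers are unirational, even over imperfect fields (Lemma \ref{lem:unirational}), and that torsors under unirational commutative groups realize all degrees (Lemma \ref{lem:degree}).

\subsection{Organization of the paper}
Section \ref{sec:filtered} defines the moduli stacks and establishes the normal form. Section \ref{sec:regular} constructs the torsor of regular connections, and Section \ref{sec:vg} its very good part. Section \ref{sec:main} proves Theorem \ref{thm:intro}. Section \ref{sec:beyond} proves Theorem \ref{thm:flat} and Proposition \ref{prop:example}.

\section{Filtered Higgs bundles and filtered connections}\label{sec:filtered}

In this section $p$ is arbitrary. Put $U=C\setminus D$. We write $\Fr\colon C\to C'$ for the relative Frobenius, and $U'$, $D'$, $q'$ for the images of $U$, $D$, $q$. The letter $R$ denotes a $k$-algebra, and connections are relative to $R$. We fix a Borel subgroup containing $T$ and a closed embedding $G\subset\on{GL}(V)$.

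\subsection{Local types}
Fix $q\in D$, a coordinate $x$ at $q$, and an integer $e\geq1$ prime to $p$. Put $z=x^{1/e}$, $x'=x^p$, $z'=z^p$ and $\delta=x\partial_x$, so that $\delta^p=\delta$ on $R((z))$. Let $\Gamma$ be the Galois group of $k((z))/k((x))$, which is also that of $k((z'))/k((x'))$. Given a homomorphism $\rho\colon\Gamma\to N_G(T)(k)$, we let $\Gamma$ act on $G(R((z)))$ and $\fg\otimes R((z))$ by the Galois action followed by conjugation by $\rho$. It acts on $X_*$ through $\rho$.

A \emph{de Rham type} is a tuple $(e,\rho,\beta,B)$, and a \emph{Dolbeault type} is a tuple $(e,\rho,\alpha,B')$, where
\[
\alpha,\beta\in (X_*\otimes\bR)^\Gamma,\quad B=\sum_{n\geq0}B_nz^{-n}\in\ft[z^{-1}]^\Gamma,\quad B'=\sum_{n\geq0}B'_nz'^{-n}\in\ft[z'^{-1}]^\Gamma .
\]

Fix a de Rham type. For a weight space $V_\mu$, give $z^nV_\mu$ the \emph{depth} $n/e+\mu(\beta)$. Every element of $\on{End}(V)\otimes R((z))$ is then a convergent sum of homogeneous terms, and $z^n\fg_\gamma$ has depth $n/e+\gamma(\beta)$ for $\gamma\in\Phi\cup\{0\}$. Let $\Lambda_R$ be the ring of series $\sum c_rx^r$ with $c_r\in R$ and real exponents tending to $+\infty$. Let $\Lambda_R^+$ be the subring with exponents $\geq0$. Define $x^\beta\in T(\Lambda_k)$ by $\mu(x^\beta)=x^{\mu(\beta)}$, and put
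\[
\mathbf G(R)=\{g\in G(R((z)))^\Gamma\mid x^\beta gx^{-\beta}\in G(\Lambda_R^+)\}.
\]
The condition says that all terms of $g$ and $g^{-1}$ have depth $\geq0$. For $e=1$ this is the extended parahoric group of \cite{Bo}; it is the usual parahoric group if $G_{\mathrm{der}}$ is simply connected. Let $\fh$ be the space of $\Gamma$-invariant elements of $\fg((z))$ that are homogeneous of depth $0$ and commute with the operator $\delta+B$.

Let $E$ be a $G$-torsor on $U_R$. A \emph{frame} at $q$ is a section $\epsilon\in E(R((z)))$ with $\zeta(\epsilon)=\epsilon\rho(\zeta)$ for all $\zeta\in\Gamma$. A \emph{filtration} at $q$ is a subsheaf of the sheaf of frames that is a $\mathbf G$-torsor for the \'etale topology on $R$-algebras. Its sections are called \emph{adapted} frames. In a frame, a connection reads $d+\Omega\,dx/x$ with $\Omega$ invariant under $\Gamma$. Passing to the frame $\epsilon g^{-1}$ replaces the matrix $\Omega$ by $g\cdot\Omega=\Ad(g)\Omega-\delta(g)g^{-1}$.

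For a Dolbeault type we make the same definitions over $R((z'))$, measuring depth with $\beta=p\alpha$, so that $x^\beta=x'^\alpha$. A Higgs field reads $\Omega\,dx'/x'$, frames act on $\Omega$ by conjugation, and $\fh$ is defined by commutation with $B'$.

\begin{defn}\label{def:stacks}
Fix a de Rham type at each $q\in D$. Let $\con(R)$ be the groupoid of $G$-torsors with connection $(E,\nabla)$ on $U_R$, with a filtration at each $q$, such that \'etale locally on $R$ there is an adapted frame at $q$ in which
\[
\Omega=B+N+(\text{terms of positive depth}),\qquad N\in\fh\otimes R\ \text{ nilpotent}.
\]
Given Dolbeault types, $\hig(R)$ is defined in the same way, using Higgs bundles $(E',\phi)$ on $U'_R$ and $B'$ in place of $B$.
\end{defn}

\subsection{Semistability}
Let $(E,\nabla)\in\con(K)$ with $K$ an algebraically closed field. Let $E_P$ be a reduction of $E$ to a standard parabolic subgroup $P$. It is \emph{invariant} if $\nabla$ comes from a connection on $E_P$. For a character $\kappa$ of $P$, let $E_P(\kappa)$ be the associated line bundle on $U_K$.

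Let $\epsilon$ be an adapted frame at $q$. As $\Lambda_K^+$ is a valuation ring and $G/P$ is proper, the set $\epsilon x^{-\beta}G(\Lambda_K^+)$ meets $E_P(\Lambda_K)$. The intersection is a single $P(\Lambda_K^+)$-orbit, and it is independent of $\epsilon$. It trivializes $E_P(\kappa)$ over $\Lambda_K$ up to a unit of $\Lambda_K^+$. So a nonzero rational section $u$ of $E_P(\kappa)$ has a valuation $\on{val}_q(u)\in\bR$, normalized by $\on{val}_q(x)=1$. Put
\[
\pdeg(E_P,\kappa)=\sum_{v\in U(K)}\on{ord}_v(u)+\sum_{q\in D}\on{val}_q(u).
\]
This does not depend on $u$. Taking $P=G$ gives the parabolic degree $d\in\on{Hom}(X^*(G),\bR)$ of $E$.

We call $(E,\nabla)$ \emph{semistable} (resp.\ \emph{stable}) if $\pdeg(E_P,\kappa)\leq0$ (resp.\ $<0$) for all invariant reductions $E_P$ and all nontrivial dominant $\kappa$ trivial on the connected center of $G$. For Higgs bundles the definitions are the same, with $\on{val}_{q'}(x')=1$; a reduction $E'_P$ is invariant if $\phi$ is a section of $\on{ad}(E'_P)\otimes\omega_{C'}$. For $\on{GL}_n$ these are the usual parabolic notions.

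\subsection{The table}\label{sec:table}
Fix an $\bF_p$-linear retraction $\sigma\colon k\to\bF_p$. It induces a map $\sigma\colon\ft=X_*\otimes k\to X_*\otimes\bF_p$. As $p\nmid e$, we can lift $\sigma(B_0)$ to some $\nu(B_0)\in X_*^\Gamma$. To a de Rham type we attach the Dolbeault type with the same $e$ and $\rho$, and with
\begin{equation}\label{eq:table}
\alpha=\frac{\beta-\nu(B_0)}{p},\qquad B'_n=B_n^{[p]}-B_{pn}\quad(n\geq0).
\end{equation}
The second formula says that
\begin{equation}\label{eq:pcurv}
(\delta+B)^p-(\delta+B)=B^{[p]}+\delta^{p-1}(B)-B=B'.
\end{equation}

For $\nu\in X_*^\Gamma$, replacing each frame $\epsilon$ by $\epsilon x^{-\nu}$ changes $(\beta,B)$ into $(\beta-\nu,B-\nu)$ without changing $\con$. Likewise $\hig$ depends on $\alpha$ only modulo $X_*^\Gamma$. Up to these changes, (\ref{eq:table}) is a bijection between de Rham types and Dolbeault types. Indeed, $c\mapsto c^p-c$ maps $\ker\sigma$ bijectively onto $k$, and the $B_n$ with $n\geq1$ are recovered from $B'$ by descending induction.

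From now on the types are related by (\ref{eq:table}). Using the above change of frames, we assume that
\[
\sigma(B_0)=0,\qquad\beta=p\alpha .
\]
For $\mu\in X^*$ and $n\in\bZ$ we then have
\begin{equation}\label{eq:nonres}
\begin{aligned}
d\mu(B)=0&\iff d\mu(B')=0,\\
n/e+d\mu(B)=0\text{ in }k[z^{-1}]&\iff p\mid n\text{ and }d\mu(B)=0 .
\end{aligned}
\end{equation}

\subsection{Normal forms}
Let $M\subset G$ be the centralizer of the coefficients of $B$. It is smooth, with Lie algebra $\fm=\ft\oplus\bigoplus_{d\gamma(B)=0}\fg_\gamma$. By (\ref{eq:nonres}), $M$ is the stabilizer in $G$ of the decomposition $V=\bigoplus V^\lambda$ according to the eigenvalues $\lambda\in k[z'^{-1}]$ of $B'$. Also by (\ref{eq:nonres}), on both sides $\fh$ is the depth zero part of $\fm((z'))^\Gamma$.

Put $\mathbf M(R)=\mathbf G(R)\cap M(R((z')))$; this group is the same on both sides. Let $H\subset\mathbf M$ be the subgroup of homogeneous elements of depth $0$. It is the group of $\Gamma$-fixed points in the centralizer of a diagonalizable subgroup scheme of $G$. Hence it is smooth, with reductive identity component and Lie algebra $\fh$ \cite[A.8.10, A.8.12]{CGP}.

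Let $\cN(R)$ be the set of $y\in\fm\otimes R((z'))$ whose terms have depth $\geq0$ and whose depth zero term $y_0$ is nilpotent. The powers of such a $y$ tend to $0$. Therefore
\begin{equation}\label{eq:s}
\wp(y)=y^{[p]}-y,\qquad s(y)=-\sum_{i\geq0}y^{[p^i]}
\end{equation}
are mutually inverse bijections of $\cN(R)$. They commute with $\Gamma$ and $\mathbf M$. As $y$ commutes with $\delta+B$, formula (\ref{eq:pcurv}) shows that a connection with matrix $B+y$ has $p$-curvature $(B'+\wp(y))\Fr^*(dx'/x')$.

An adapted frame is \emph{normal} if its matrix is $B+y$ (for a connection) or $B'+y$ (for a Higgs field) with $y\in\cN(R)^\Gamma$.

\begin{lemma}\label{lem:rigid}
Let $y_1,y_2\in\cN(R)$ and $g\in G(R((z)))$.
\begin{enumerate}
\item If $\Ad(g)(B'+y_1)=B'+y_2$, then $g\in M(R((z)))$.
\item If $g\cdot(B+y_1)=B+y_2$, then $g\in M(R((z')))$.
\end{enumerate}
In both cases $\Ad(g)y_1=y_2$.
\end{lemma}
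\begin{proof}
The powers of the operator $\theta(u)=uy_1-y_2u$ on $\on{End}(V)\otimes R((z))$ tend to $0$. In (1), let $u$ be the block of $g$ from $V^\lambda$ to $V^{\lambda'}$, with $\lambda\neq\lambda'$. Then $u=(\lambda'-\lambda)^{-1}\theta(u)$, and $(\lambda'-\lambda)^{-1}\in k[[z']]$. Iterating gives $u=0$.

In (2), $g$ conjugates the $p$-curvatures, so it lies in $M(R((z)))$ by (1). The hypothesis then reads $\delta(g)=\theta(g)$. The operators $\delta$ and $\theta$ commute, so $\delta(g)=\delta^{p^i}(g)=\theta^{p^i}(g)$ for all $i$. Hence $\delta(g)=0$.
\end{proof}

\begin{prop}\label{prop:normal}
For an object of $\con$ or $\hig$, the normal frames at $q$ form an $\mathbf M$-torsor. A frame as in Definition \ref{def:stacks} can be made normal without changing $N$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:rigid}, it suffices to prove the second assertion. Consider a connection, and ignore $\Gamma$ at first. Let $r>0$, and suppose that the terms of $\Omega-B$ of depth $<r$ lie in $\fm\otimes R((z'))$. Group the spaces $z^n\fg_\gamma\otimes R$ of depth $r$ according to the value of $\lambda=n/e+d\gamma(B)\in k[z^{-1}]$. Each resulting summand is stable under $\on{ad}N$. By (\ref{eq:nonres}), the summand with $\lambda=0$ lies in $\fm\otimes R((z'))$.

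Suppose $\lambda\neq0$. Then $\lambda^{-1}\in k[[z]]$; let $c_\lambda$ be its constant term. Given $Y\in z^n\fg_\gamma\otimes R$, let $g$ be the element of the root subgroup corresponding to $\lambda^{-1}Y$. If $\gamma=0$, take instead $g\in T(R[[z]])$ congruent to $1+\lambda^{-1}Y$ modulo $z^{n+1}$. Since $\Ad(g)B=B-d\gamma(B)\lambda^{-1}Y$, we get
\[
g\cdot\Omega\equiv\Omega-Y-c_\lambda[N,Y]\qquad\text{modulo terms of depth }>r .
\]
The operator $1+c_\lambda\on{ad}N$ is invertible. So a finite product of such elements removes all terms of depth $r$ with $\lambda\neq0$. The depths form a discrete set, so the process converges. For Higgs fields the argument is the same over $R((z'))$, with $\lambda=d\gamma(B')$.

Thus there are elements $g$, with $g-1$ of positive depth, that carry $\Omega$ into $B+\cN(R)$ (resp.\ $B'+\cN(R)$). By Lemma \ref{lem:rigid} they form a torsor under the group $M^+$ of $g\in M(R((z')))$ with $g-1$ of positive depth. In particular none of them changes $N$. The group $\Gamma$ acts compatibly on this torsor. Now $M^+$ is complete for the depth filtration, its graded pieces are $\bF_p$-vector spaces, and $p\nmid|\Gamma|$. Hence $H^1(\Gamma,M^+)$ is trivial, and the torsor has a fixed point. This fixed point lies in $\mathbf G(R)$.
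\end{proof}

In particular $N$ is well defined up to conjugation by $H$. We call it the \emph{nilpotent part of the residue}.

\subsection{The Hitchin morphisms}
Let $\chi\colon\fg\to\fc=\fg/\!/G$ and $\chi_M\colon\fm\to\fc_M=\fm/\!/M$ be the quotient maps, and let $\iota_M\colon\fc_M\to\fc$ be the natural map. Elements of $\fm$ fixed by $M$ act on $\fc_M$ by translation.

Let $A(R)$ be the set of tuples $(a,(a_q)_{q\in D})$ of the following kind. Here $a$ is a section over $U'_R$ of the twist of $\fc$ by $\omega_{C'}$. Each $a_q$ is a point of $\fc_M(R[[z']])^\Gamma$ whose constant term equals $\chi_M(0)$ modulo nilpotents. We require that
\begin{equation}\label{eq:base}
a=\iota_M(B'+a_q)\quad\text{in }\fc(R((z'))),
\end{equation}
where $\omega_{C'}$ is trivialized by $dx'/x'$. We abbreviate such a tuple to $a$.

For $y\in\cN(R)^\Gamma$, the point $\chi_M(y)=\chi_M(\Ad(x^\beta)y)$ is defined over $R((z'))\cap\Lambda_R^+=R[[z']]$. Its constant term is $\chi_M(0)$ modulo nilpotents. So we get $h\colon\hig\to A$ by setting $a=\chi(\phi)$ and $a_q=\chi_M(y)$, where $B'+y$ is the matrix in a normal frame.

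The $p$-curvature $\psi$ of a connection is horizontal, so $\chi(\psi)=\Fr^*a$ for a unique $a$. In a normal frame, write the matrix as $B+s(y)$. Then $\psi$ has matrix $B'+y$, and we put $a_q=\chi_M(y)$. This defines $h_{\on{dR}}\colon\con\to A$.

\section{The stack of regular connections}\label{sec:regular}

In Sections \ref{sec:regular}--\ref{sec:main} we assume that $p$ is pretty good for $G$. It is then pretty good for every Levi subgroup \cite{He}. The centers of Levi subgroups are smooth, and the centralizer of any subset of $\ft$ is connected \cite[Theorem 3.14]{St}. As $p$ is good, such a centralizer is a Levi subgroup. This applies to $M$.

\subsection{Regular centralizers}
We use the following facts; see \cite[Proposition 2.3.2, Theorem 3.2.2, \S3.3]{Ri} and \cite[Lemme 2.1.1]{Ng}. The scheme $\fc=\ft/W$ is an affine space. The map $\chi$ has a Kostant section, which lies in the regular locus and meets every regular orbit. There is a smooth commutative affine group scheme $J$ over $\fc$, with homomorphisms
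\[
j_y\colon J_{\chi(y)}\to Z_G(y),\qquad y\in\fg .
\]
They form a $G\times\Gm$-equivariant morphism over $\fg$, which is an isomorphism over the regular locus.

As in \cite[Lemma 2.2]{CZ}, there is a section $\tau$ of $\Lie J$ with $dj_y(\tau)=y$. One defines it along the Kostant section, and the identity holds everywhere by equivariance and density.

For a Levi subgroup $L\supset T$, write $J_L$, $j^L$, $\tau_L$ for the corresponding objects. The center $Z(L)$ embeds in $J_L$. Translation by $c\in\Lie Z(L)$ does not change centralizers, so it preserves $J_L$ and adds $c$ to $\tau_L$. Let $\Delta_L\in k[\fc_L]$ be the product of the $d\gamma$ over the roots $\gamma$ not in $L$.

\begin{lemma}\label{lem:levi}
Let $P$ be a parabolic subgroup with Levi factor $L$, and let $\kappa$ be a character of $P$.
\begin{enumerate}
\item There is a homomorphism $r\colon\iota_L^*J\to J_L$ with $j_y=j^L_y\circ r$ for $y\in\fl$. Where $\Delta_L\neq0$, the map $\iota_L$ is \'etale and $r$ is an isomorphism.
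\item There is a $\Gm$-invariant character $\kappa_J\colon\iota_L^*J\to\Gm$ with the following property. Let $y\in\fp$ have image $y_L\in\fl$. Then $\chi(y)=\iota_L\chi_L(y_L)$, the map $j_y$ takes values in $P$, and $\kappa\circ j_y$ is the fiber of $\kappa_J$ at $\chi_L(y_L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For regular $y\in\ft$, the map $j_y$ is an isomorphism onto $T$. The $L$-conjugates of such elements are dense in $\fl$, and their $P$-conjugates are dense in $\fp$. As $J$ is smooth, $j_y$ therefore takes values in $L$ for $y\in\fl$, and in $P$ for $y\in\fp$. Define $r=(j_y^L)^{-1}j_y$ and $\kappa_J=\kappa\circ j_y$ along the Kostant section of $L$. The stated identities hold on the dense sets above, hence everywhere.

Let $y\in\fl$ be regular with $\Delta_L(y)\neq0$. The centralizer in $G$ of its semisimple part is connected, hence contained in $L$. So $Z_G(y)=Z_L(y)$, and $r$ is an isomorphism at $\chi_L(y)$. Likewise, if $t\in\ft$ and $\Delta_L(t)\neq0$, then the stabilizer of $t$ in $W$ lies in the Weyl group of $L$. This gives the \'etaleness.
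\end{proof}

Let $a\in A(R)$. For a root $\gamma$ not in $M$ and $t\in\ft$, we have $d\gamma(B'+t)=d\gamma(B')(1+d\gamma(t)/d\gamma(B'))$ with $1/d\gamma(B')\in k[[z']]$. So $\Delta_M(B'+a_q)$ is the product of $\prod d\gamma(B')$ and a unit of $R[[z']]$. In particular it is invertible in $R((z'))$, and Lemma \ref{lem:levi}(1) applies at the point $B'+a_q$.

Let $A_m\subset A$ be the locus where the constant terms of the $a_q$ lie in the $m$-th infinitesimal neighborhood of $\chi_M(0)$.

\begin{lemma}
Each $A_m$ is an affine scheme of finite type over $k$.
\end{lemma}
\begin{proof}
By (\ref{eq:base}) the poles of $a$ are bounded. So $A_m$ is affine, and its ring is generated by finitely many coordinates of $a$ together with the coefficients of the $a_q$.

Choose coordinates on $\fc_M$ and $\fc$, and let $f(u)=\iota_M(B'+u)$. For every arc $u\in\fc_M(R[[z']])$ with constant term in the $m$-th neighborhood, the Jacobian matrix $Df(u)$ is invertible over $R((z'))$. By the universal case, there is a constant $c$ bounding the pole orders of $Df(u)^{-1}$ and of the coefficients of $f$. If $u$ is the truncation of $a_q$ modulo $z'^n$, Taylor's formula gives
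\[
a_q-u\equiv Df(u)^{-1}\bigl(a-f(u)\bigr)\pmod{z'^{\,2n-2c}}.
\]
So for $n>2c$, the $n$-th coefficient of $a_q$ is a polynomial in the earlier ones and in the coordinates of $a$.
\end{proof}

Thus $A=\varinjlim A_m$ is a formal scheme. Algebraicity, smoothness and local triviality over $A$ are understood over each $A_m$.

\subsection{Regular connections}
For $a\in A(R)$, let $J_a=a^*J$, a group scheme over $U'_R$. We view $\tau$ as a section of $\Lie J_a\otimes\omega_{C'}$. By Lemma \ref{lem:levi}(1) and translation by $B'$, there is a $\Gamma$-equivariant identification over $R((z'))$
\[
J_a=a_q^*J_M,\qquad \tau=(B'+\tau_q)\,dx'/x',\quad\text{where }\tau_q=a_q^*\tau_M .
\]
Take the Weil restriction of $a_q^*J_M$ from $R[[z']]$ to $R[[x']]$, and then its $\Gamma$-fixed points. This is a smooth affine group scheme because $p\nmid|\Gamma|$, and it agrees with $J_a$ over $R((x'))$. Gluing \cite{BL} gives a smooth commutative affine group scheme $\cJ$ over $C'\times A$. Let $\cP\to A$ be the Picard stack of $\cJ$-torsors on $C'$.

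The value of $\tau_M$ at $\chi_M(0)$ is nilpotent, so the series $s(\tau_q)$ converges. Put
\[
\eta_q=B+s(\tau_q).
\]
This section of $\Fr^*\Lie J_a$ is $\Gamma$-invariant, hence defined over $R((x))$. By (\ref{eq:pcurv}), the connection $d+\eta_q\,dx/x$ has $p$-curvature $\Fr^*\tau$.

The group scheme $\Fr^*\cJ$ has a canonical connection, so its torsors can carry connections \cite[Appendix A]{CZ}. As $\cJ$ is commutative, the polar part of a meromorphic connection on such a torsor is independent of the local trivialization.

\begin{defn}
The stack $\cH\to A$ of regular connections classifies $\Fr^*\cJ$-torsors $\cL$ on $C$ with a connection over $U$, whose $p$-curvature is $\Fr^*\tau$ and whose polar part at each $q$ is that of $\eta_q\,dx/x$.
\end{defn}

Cartier descent \cite[Theorem 5.1]{Ka}, applied to coordinate rings, identifies $\cJ$-torsors with $\Fr^*\cJ$-torsors carrying a connection with no poles and zero $p$-curvature. So $\cH$ is a pseudo-torsor under $\cP$.

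Call a section $l$ of $\cL$ over $R[[x]]$ \emph{standard} if the connection equals $d+\eta_q\,dx/x$ in the trivialization $l$. Subtracting $\eta_q\,dx/x$ from the connection and applying Cartier descent, we see that standard sections are the sections of a $\cJ$-torsor over $R[[x']]$. They therefore exist \'etale locally on $R$, and any two differ by an element of $\cJ(R[[x']])$.

\begin{lemma}\label{lem:H2}
Let $\cI$ be a smooth commutative affine group scheme over $C'$ with connected fibers. Then $H^2_{\text{\'et}}(C',\cI)=0$.
\end{lemma}
\begin{proof}
Let $u\colon\on{Spec}K\to C'$ be the generic point, and let $S$ be the maximal torus of $\cI_K$. Choose a dense open immersion $i\colon X\to C'$ such that $S$ extends to a subtorus $\mathcal S\subset\cI|_X$ whose quotient sheaf $\cQ$ is killed by a power of $p$. A sheaf with zero generic stalk has no higher cohomology. So it suffices to prove that $H^2(C',i_!\cQ)$ and $H^2(C',u_*S)$ vanish.

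The first group vanishes because $\on{cd}_p(C')\leq1$ \cite[X, 5.2]{SGA}. The field $K$ and the fraction fields of the henselian local rings of $C'$ are $C_1$. Tori have no higher Galois cohomology over such fields \cite[X, \S7]{Se}. So the second group vanishes by the Leray spectral sequence.
\end{proof}

\begin{prop}\label{prop:H}
The stacks $\cP$ and $\cH$ are algebraic and smooth over $A$, and $\cH$ is a $\cP$-torsor. For every $a\in A(k)$, the fiber $\cH_a$ has an object induced from the fiberwise identity component $\cJ_a^\circ$.
\end{prop}
\begin{proof}
We first check, as in \cite[Appendix A]{CZ}, that regular connections exist \'etale locally on $C'\times A_m$. On the trivial torsor, choose a meromorphic form with the required polar part. The $p$-curvature is additive in the form. So the $p$-curvature of this form differs from $\Fr^*\tau$ by the pullback of a section $w\,dt'$ of $\Lie\cJ\otimes\omega_{C'}$ without poles. Here $t$ is an \'etale coordinate and $t'=t^p$. For a section $v$ of $\Lie\cJ$, the form $t^{p-1}v\,dt$ has $p$-curvature $(t'^{p-1}v^{[p]}-v)\Fr^*dt'$. The map $v\mapsto t'^{p-1}v^{[p]}-v$ is an \'etale endomorphism of a vector group, hence surjective. So the form can be corrected \'etale locally.

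Thus the local regular connections form a gerbe over $C'\times A_m$ banded by $\cJ$, and $\cH$ is its Weil restriction to $A_m$. Similarly $\cP$ is the Weil restriction of the trivial gerbe. Both are algebraic and locally of finite type, since $C'$ is proper and $\cJ$ is affine \cite[Theorem 1.3]{HR}. They are smooth, because obstructions lie in $H^2$ of a coherent sheaf on a curve.

For $a\in A(k)$, the same construction with $\cJ_a^\circ$ gives a gerbe on $C'$ banded by $\cJ_a^\circ$. It is trivial by Lemma \ref{lem:H2}. So the open image of $\cH\to A$ contains every closed point.
\end{proof}

\section{The stack of very good connections}\label{sec:vg}

\subsection{The degree condition}
\begin{lemma}\label{lem:extend}
Let $\cI$ be a smooth group scheme of finite type over a normal variety $Y$. A character $\xi$ of $\cI$ defined over a dense open subset of $Y$ extends over $Y$.
\end{lemma}
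\begin{proof}
As $\cI$ is normal, we must show that $\xi$ has order zero along every divisor. We may replace $Y$ by the spectrum of a strictly henselian discrete valuation ring $O$. Each component of the special fiber meets some $g\in\cI(O)$, and the order of $\xi$ along it is $\on{ord}\xi(g)$ for any such $g$. So $g\mapsto\on{ord}\xi(g)$ is a homomorphism to $\bZ$ with finite image, hence zero.
\end{proof}

Let $a$ be a geometric point of $A$. Take a standard parabolic subgroup with Levi factor $L$, a character $\kappa$ of it, and a lift $a_L$ of $a$ to the twist of $\fc_L$ by $\omega_{C'}$ over $U'$. Then $a_L^*\kappa_J$ is a character of $J_a$. By Lemma \ref{lem:extend} it extends to a character $\xi\colon\cJ_a\to\Gm$ over $C'$. We call the characters obtained in this way \emph{Levi characters}.

\begin{defn}
A geometric point $\cL$ of $\cH$ is very good if the line bundle $\xi_*\cL$ has degree zero for every Levi character $\xi$. Let $\cH^{\good}\subset\cH$ be the substack of objects that are very good at all geometric points. Let $\cP^o\subset\cP$ be defined by the same condition.
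\end{defn}

The aim of this section is the following result.

\begin{prop}\label{prop:vg}
The substacks $\cH^{\good}$ and $\cP^o$ are open, and $\cH^{\good}$ is a $\cP^o$-torsor over $A$ for the \'etale topology.
\end{prop}

\subsection{Degrees of torsors}
\begin{lemma}\label{lem:unirational}
Let $K\supset k$ be a field and let $y\in\fg(K)$ be regular. Then $I=Z_G(y)^\circ$ is unirational over $K$.
\end{lemma}
\begin{proof}
For a finite separable extension $K_1/K$, the norm $\on{Res}_{K_1/K}I_{K_1}\to I$ is surjective. So we may assume that $K$ is separably closed. The maximal torus $S$ of $I$ is then split, and after conjugation it lies in $T$. Its centralizer is a Levi subgroup containing $Z_G(y)$, and we replace $G$ by it. Now $S=Z(G)^\circ$. As $y\in\Lie I$, the semisimple part of $y$ over $\bar K$ is central. So the image $\bar y$ of $y$ in $\Lie G_{\mathrm{ad}}$ is nilpotent.

The unipotent group $\bar I=I/S$ embeds in $G_{\mathrm{ad}}$, because the kernel is also of multiplicative type. An element of $G(\bar K)$ fixing $\bar y$ moves $y$ by a central element. It therefore fixes the nilpotent part of $y$, and so fixes $y$. Thus $\bar I$ is the smooth connected subgroup of $G_{\mathrm{ad}}$ whose geometric points form the identity component of the stabilizer of $\bar y$.

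Let $G_1$ be the group with adjoint group $G_{\mathrm{ad}}$ that is a product of general linear groups and of adjoint simple groups not of type $A$. The prime $p$ is pretty good for $G_1$, and $\bar y$ lifts to some $y_1\in(\Lie G_1)(K)$. The semisimple part of $y_1$ is central. So the previous argument shows that $y_1$ is regular and that $Z_{G_1}(y_1)^\circ$ maps onto $\bar I$.

Each factor of $Z_{G_1}(y_1)^\circ$ is a rational variety. For a general linear factor, it is open in a vector space. For any other factor the component of $y_1$ is nilpotent, so we get the base change to $K$ of the connected linear $k$-group $J^\circ_{\chi(0)}$ of that factor. Hence $\bar I$ is unirational. So is $I$, being a torsor over $\bar I$ under a split torus.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\cI$ be as in Lemma \ref{lem:H2}, and assume that its generic fiber $I$ is unirational over $K=k(C')$. Let $\Xi$ be the group of characters of $\cI$. Then every homomorphism $\Xi\to\bZ$ has the form $\xi\mapsto\deg\xi_*\cQ$ for some $\cI$-torsor $\cQ$.
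\end{lemma}
\begin{proof}
By Lemma \ref{lem:extend}, $\Xi$ is the group of $K$-characters of $I$. It embeds in the character group of the maximal torus $S$ of $I$, so it is free of finite rank. The homomorphisms defined by torsors form a subgroup of $\on{Hom}(\Xi,\bZ)$. Suppose it is a proper subgroup. Then there are a prime $\ell$ and a character $\xi$, not an $\ell$-th power in $\Xi$, such that $\ell\mid\deg\xi_*\cQ$ for all $\cQ$. Gluing trivial torsors at a closed point $v$ gives
\begin{equation}\label{eq:ord}
\ell\mid\on{ord}_v\xi(g)\qquad\text{for all }v\text{ and all }g\in I(K_v).
\end{equation}
The torus $S$ splits over almost all completions $K_v$. So $\xi|_S=\xi_0^\ell$ for a character $\xi_0$ of $S$, which is unique and hence defined over $K$.

Suppose $\ell\neq p$. Choose $m$ such that $p^m$ kills $I/S$. Then $\xi^{p^m}$ is the $\ell$-th power of the character $g\mapsto\xi_0(g^{p^m})$ of $I$. So $\xi$ is an $\ell$-th power, a contradiction.

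Suppose $\ell=p$. Over $\bar K$, the group $I$ is the product of $S$ and a unipotent group, so $\xi$ is a $p$-th power there. Hence the differential of $\xi$ relative to $K$ vanishes. Its differential relative to $k$ can therefore be written
\[
\frac{d\xi}{\xi}=f\,dt,\qquad f\in K[I],
\]
where $dt$ is a basis of $\Omega^1_{K/k}$. For $g\in I(K)$ we get $f(g)\,dt=d\log\xi(g)$. By (\ref{eq:ord}), the divisor of $\xi(g)$ is divisible by $p$. The functions with this property form finitely many classes modulo $K^{\times p}$, since $\on{Pic}(C')[p]$ is finite. So $f$ takes finitely many values on $I(K)$.

By unirationality, $I(K)$ is dense in the integral scheme $I$. So $f$ is constant, equal to $f(1)=0$. It follows that $\xi$ is the $p$-th power of a function on the smooth $k$-variety $\cI$. This function is a character, because $\cI\times_{C'}\cI$ is reduced. This is again a contradiction.
\end{proof}

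\subsection{Proof of Proposition \ref{prop:vg}}
We first prove openness. Choose $n$ such that every $a\in A$ extends to a section over $C'$ of the twist of $\fc$ by $\omega_{C'}(nD')$. Let $\mathbb A_G$ be the affine space of such sections, and define $\mathbb A_L$ likewise. As $\iota_L$ is finite and $C'$ is normal, every lift $a_L$ of a geometric point $a$ lies in $\mathbb A_L$. The map $\mathbb A_L\to\mathbb A_G$ is homogeneous for positive weights and its zero fiber is a point, so it is finite.

Let $Y_L$ be the normalization of $(A_m\times_{\mathbb A_G}\mathbb A_L)_{\mathrm{red}}$; it is finite over $A_m$. By Lemma \ref{lem:extend}, each $\kappa$ gives a character $\xi$ of $\cJ$ over $C'\times Y_L$. The function $\deg\xi_*\cL$ is locally constant on $\cH\times_AY_L$. So the locus where it is nonzero has closed image in $\cH$. There are finitely many standard $L$, and it suffices to let $\kappa$ run through a basis. Hence $\cH^{\good}$ is open, and so is $\cP^o$ by the same argument.

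Twisting $\cL$ by $\cQ\in\cP$ adds $p\deg\xi_*\cQ$ to $\deg\xi_*\cL$. So $\cH^{\good}$ is a pseudo-torsor under $\cP^o$. As it is smooth over $A$, it remains to find a very good object over each $a\in A(k)$.

By Proposition \ref{prop:H}, there is a regular connection $\cL$ with structure group $\Fr^*\cJ_a^\circ$. Let $\xi$ be any character of $\cJ_a^\circ$. The line bundle $\xi_*\cL$ carries a meromorphic connection, whose residue at $q$ is the constant term of
\[
d\xi(\eta_q)=d\xi(B)+d\xi(s(\tau_q)).
\]
The second summand lies in $k((z'))$ and its iterated $p$-th powers tend to $0$, so it has no constant term. The restriction of $\xi$ to the torus $Z(M)^\circ$ extends to some $\mu\in X^*$, and $d\xi(B)=d\mu(B)$. The residue is thus $d\mu(B_0)$, which lies in $\ker\sigma$.

By the residue formula, the image of $\deg\xi_*\cL$ in $k$ lies in $\bF_p\cap\ker\sigma=0$. So $\xi\mapsto-\frac1p\deg\xi_*\cL$ is an integer-valued homomorphism. By Lemmas \ref{lem:unirational} and \ref{lem:degree}, it is the degree of a $\cJ_a^\circ$-torsor $\cQ$. The twist of $\cL$ by $\cQ$ induces a very good object of $\cH_a$. \qed

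\section{Non-abelian Hodge correspondence for semistable filtered connections}\label{sec:main}

\subsection{Statement of the main theorem}
\begin{thm}\label{thm:main}
There is an isomorphism of $A$-stacks $\cH^{\good}\times_A^{\cP^o}\hig\cong\con$. If it sends a geometric point $(\cL,E',\phi)$ to $(E,\nabla)$, then the following hold.
\begin{enumerate}
\item For each standard parabolic subgroup $P$, there is a bijection $E'_P\mapsto E_P$ between invariant reductions, and for every character $\kappa$ of $P$
\[
\pdeg(E_P,\kappa)=p\cdot\pdeg(E'_P,\kappa).
\]
\item At each $q\in D$, the nilpotent parts $N$ and $N'$ of the residues of $\nabla$ and $\phi$ satisfy $N'=N^{[p]}-N$ in suitable normal frames. They are conjugate under $H$.
\end{enumerate}
\end{thm}

Semistability, stability and the parabolic degree are defined through the numbers in (1). So Theorem \ref{thm:main} implies Theorem \ref{thm:intro}.

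\begin{remark}\label{rem:GL}
Let $G=\on{GL}_n$, $e=1$ and $B=B_0$, with the entries of $\beta$ in $[0,1)$ before normalization. A filtration is then a parabolic structure. The condition in Definition \ref{def:stacks} says that the pole is logarithmic, that the residue preserves the flag, and that it has the prescribed eigenvalues on the graded pieces. By Hensel's lemma, $A$ is the completion of the logarithmic Hitchin base along the subspace $A_{\boldsymbol a}$ of \cite{Sh2}. The Levi characters are generated by the norms along the components of the spectral curve. So over $A_{\boldsymbol a}$, our $\cH^{\good}$ is the torsor of \cite[Definition 3.1]{Sh2} for the regular tuple with $\nu=0$. Restricting Theorem \ref{thm:main} to $A_{\boldsymbol a}$ gives \cite[Theorem 1.1]{Sh2}.
\end{remark}

\subsection{The correspondence without semistability}
\begin{prop}\label{prop:stack}
Every $\cL\in\cH(R)$ over $a\in A(R)$ defines an isomorphism $\Theta_\cL\colon\hig_a\to\con_a$ of stacks over $R$. The stack $\cP$ acts on $\hig$, and these isomorphisms induce $\cH\times_A^{\cP}\hig\cong\con$.
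\end{prop}
\begin{proof}
Over $U$ we use the construction of \cite[Theorem 3.12]{CZ}, which we recall. A Higgs bundle with $\chi(\phi)=a$ has an action $j_\phi\colon J_a\to\on{Aut}(E',\phi)$. Put
\[
E=\cL\times^{\Fr^*J_a}\Fr^*E'.
\]
The connection on $\cL$ and the canonical connection on $\Fr^*E'$ induce a connection $\nabla$ on $E$. In such a contracted product the $p$-curvatures add. So the $p$-curvature $\psi$ of $\nabla$ is the image of $\Fr^*\tau$, that is, the twist of $\Fr^*\phi$.

Conversely, let $(E,\nabla)$ satisfy $\chi(\psi)=\Fr^*a$. As $\psi$ is horizontal, so is the action $j_\psi$ of $\Fr^*J_a$ on $E$. Then $\cL^{-1}\times^{\Fr^*J_a}E$ has a connection with zero $p$-curvature, for which the twist of $\psi$ is horizontal. Cartier descent gives a Higgs bundle on $U'_R$. The two constructions are mutually inverse.

We now match the filtrations at $q$. Work locally on $R$, and choose a standard section $l$ of $\cL$. Let $\epsilon'$ be a frame of $E'$ with matrix $B'+y$, where $y\in\cN(R)^\Gamma$ and $\chi_M(y)=a_q$. Then $\epsilon=[l,\Fr^*\epsilon']$ is a frame of $E$. As $\Fr^*\epsilon'$ is horizontal, the matrix of $\nabla$ in this frame is
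\begin{equation}\label{eq:local}
dj^M_y(\eta_q)=B+s(y).
\end{equation}
Conversely, let $\epsilon$ be a frame of $E$ with matrix $B+s(y)$, for such a $y$. Then $\psi$ has matrix $B'+y$, so $[l^{-1},\epsilon]$ is horizontal by (\ref{eq:local}). It descends to a frame $\epsilon'$ of $E'$ with matrix $B'+y$.

This bijection $\epsilon'\leftrightarrow\epsilon$ commutes with $\mathbf M$. By Proposition \ref{prop:normal}, on either side a filtration that gives an object over $a$ is the same as an $\mathbf M$-torsor of such frames. So we obtain a bijection between these filtrations.

This bijection does not depend on $l$. Indeed, changing $l$ by $g\in\cJ(R[[x']])$ multiplies $\epsilon$ by the $\Gamma$-invariant element $j^M_y(g)$ of $M(R((z')))$. The element $\Ad(x^\beta)y$ lies in $\fm\otimes\Lambda_R^+$, so
\[
x^\beta j^M_y(g)x^{-\beta}=j^M_{\Ad(x^\beta)y}(g)\in M(\Lambda^+_R).
\]
Thus $j^M_y(g)\in\mathbf M(R)$. The local bijections therefore glue, and they define $\Theta_\cL$.

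The last computation also lets $\cQ\in\cP$ act on $\hig$. We twist $(E',\phi)$ by $\cQ$ over $U'$. We declare $[l',\epsilon']$ to be normal when $\epsilon'$ is normal and $l'$ is a section of $\cQ$ over $R[[x']]$. Associativity of contracted products gives $\Theta_{\cL\cdot\cQ}(E')=\Theta_\cL(\cQ\cdot E')$. So we get a morphism $\cH\times_A^{\cP}\hig\to\con$. It is an isomorphism, because $\cH$ has sections \'etale locally on $A$.
\end{proof}

\subsection{Proof of the main theorem}
The isomorphism in Theorem \ref{thm:main} follows from Propositions \ref{prop:vg} and \ref{prop:stack}.

We prove (1). Let $E'_P$ be an invariant reduction. By Lemma \ref{lem:levi}(2) it is stable under $J_a$. So $E_P=\cL\times^{\Fr^*J_a}\Fr^*E'_P$ is an invariant reduction of $E$. Conversely, if $E_P$ is invariant, then $\psi$ takes values in $\on{ad}(E_P)$. So $E_P$ is stable under $\Fr^*J_a$, and its twist by $\cL^{-1}$ descends to an invariant reduction of $E'$. This gives the bijection.

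Let $L$ be the Levi factor of $P$. Applying $\chi_L$ to the projection of $\phi$ to $\fl$ gives a lift $a_L$ of $a$. Let $\xi$ be the Levi character defined by $a_L$ and $\kappa$. By Lemma \ref{lem:levi}(2), $J_a$ acts on $E'_P(\kappa)$ through $\xi$. Hence
\[
E_P(\kappa)=\xi_*\cL\otimes\Fr^*E'_P(\kappa)\quad\text{on }U.
\]
Choose nonzero rational sections $w$ of $\xi_*\cL$ and $u'$ of $E'_P(\kappa)$, and put $u=w\otimes\Fr^*u'$. At a point $v$ of $U$ we have
\[
\on{ord}_v(u)=\on{ord}_v(w)+p\on{ord}_{\Fr(v)}(u').
\]
At $q\in D$, a standard section $l$ identifies $E$ with $\Fr^*E'$ over the punctured disc. This identification takes $E_P$ to $\Fr^*E'_P$, and $\epsilon x^{-\beta}$ to $\epsilon'x'^{-\alpha}$. Moreover, the image of $l$ generates $\xi_*\cL$ at $q$. Therefore
\[
\on{val}_q(u)=\on{ord}_q(w)+p\on{val}_{q'}(u').
\]
Summing over all points gives
\[
\pdeg(E_P,\kappa)=\deg\xi_*\cL+p\cdot\pdeg(E'_P,\kappa).
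\]
The first term on the right vanishes because $\cL$ is very good.

We prove (2). By (\ref{eq:local}) we have $N'=y_0$ and $N=s(y_0)$, so $N'=N^{[p]}-N$. For scalars $c_1\neq0$ and $c_2$, the map $Y\mapsto c_1Y+c_2Y^{[p]}$ is an $H$-equivariant bijection of the nilpotent cone of $\fh$. So the elements $c_1N+c_2N^{[p]}$ all have orbits of the same dimension. There are finitely many nilpotent orbits \cite[\S2.8]{Ja}, so those of a given dimension are open and closed in their union. The connected family $c_1N+c_2N^{[p]}$ therefore lies in one orbit. It contains both $N$ and $N'$. \qed

\section{Beyond pretty good characteristic}\label{sec:beyond}

\subsection{Proof of Theorem \ref{thm:flat}}
Put $\widetilde G=(G\times T)/Z(G)$. It contains $G$, has the same derived group, and its center $Z\cong T$ is a torus. So $p$ is pretty good for $\widetilde G$. Let $\pi\colon\widetilde G\to S=\widetilde G/G$ be the quotient torus; $Z$ maps onto $S$. Our types are also types for $\widetilde G$, and we mark the corresponding objects with a tilde.

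The data $\rho$, $\beta$, $B$, $B'$ have trivial image under $\pi$. So a $\widetilde G$-object induces an $S$-torsor on the whole curve, with a logarithmic connection or Higgs field. We claim that a $G$-object is the same as a $\widetilde G$-object together with an isomorphism of this $S$-object with the trivial one.

Such an isomorphism gives a reduction to $G$ over the open curve, compatible with the connection or Higgs field. We must find normal frames in this reduction. Take any normal frame, with matrix $B'+y$ or $B+s(y)$. The Higgs field or $p$-curvature of the $S$-object vanishes, so $d\pi(y)=0$. Hence the image of the frame differs from the trivialization by an element of $S(R[[x']])$. The map $\widetilde T^\Gamma\to S$ is smooth and surjective, as $p\nmid|\Gamma|$. So this element lifts \'etale locally to $\widetilde T^\Gamma(R[[x']])\subset\widetilde{\mathbf M}(R)$, and we correct the frame by the lift. This proves the claim.

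Let $a\in A(R)$, with image $\tilde a\in\widetilde A(R)$. \'Etale locally on $R$, choose $\cL\in\widetilde\cH^{\good}$ over $\tilde a$. By Lemma \ref{lem:levi}(2), applied to $\widetilde G$ and to the groups $\widetilde M$, the map $\pi$ induces a homomorphism $\widetilde\cJ_{\tilde a}\to S$. It kills $\tau$ and each $\eta_q$. So $\pi_*\cL$, with its connection, is the Frobenius pullback of an $S$-torsor on $C'_R$. This torsor has degree zero, as $\cL$ is very good.

In suitable coordinates, $Z\to S$ is a projection followed by power maps. Multiplication by a nonzero integer on the Jacobian is faithfully flat. So, fppf locally on $R$, our $S$-torsor is induced from a $Z$-torsor of degree zero. Twisting $\cL$ by the inverse of the latter, we may assume that $\pi_*\cL$ is trivial as a torsor with connection, with $\cL$ still very good.

By Cartier descent, $\Theta_\cL$ now matches the trivializations of the $S$-objects on the two sides. So it identifies $G$-Higgs bundles and $G$-connections over $\tilde a$. As $\widetilde G=GZ$ and $\widetilde M=MZ$, the maps $\chi$ and $\chi_M$ are invariant under $\widetilde G$ and $\widetilde M$. The identification therefore commutes with the maps to $A$, and it restricts to $\hig_a\cong\con_a$.

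Finally, parabolic reductions for $G$ and $\widetilde G$ are the same, and every character of $P$ extends to $PZ$. On geometric points $\widetilde H=HZ$. So properties (1) and (2) of Theorem \ref{thm:main} are inherited. \qed

\subsection{Proof of Proposition \ref{prop:example}}
Let $p=2$ and $G=\on{PGL}_2$. The trace is well defined on $\fg$. An element of nonzero trace $b$ is conjugate to $\on{diag}(b,0)$, and the trace identifies $\fc$ with $\ft=\mathbb A^1$.

Take $C=\mathbb P^1$ and $D=\{q_1,q_2,q_3\}$, so that $\omega_C(D)\cong\cO(1)$. Choose nonzero $b_1,b_2,b_3\in\ker\sigma$ with sum zero. At $q_i$ take $e=1$, $\alpha=\beta=0$ and $B=\on{diag}(b_i,0)$. The only point of $A$ is the form $a$ on $C'$ with simple poles and residues $b_i^2-b_i$. The fiber $\con_a$ classifies logarithmic $G$-connections whose residues have traces $b_i$. The fiber $\hig_a$ classifies logarithmic $G$-Higgs bundles of trace $a$.

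Take a geometric point of $\con_a$, and lift the underlying bundle to a vector bundle $E$ of rank two. The connection lifts to $E$, since $H^1(C,\omega_C(D))=0$. By the residue formula, $\deg E=\sum b_i=0$ in $k$. So $\deg E$ is even, and we may choose $E=\cO(m)\oplus\cO(-m)$ with $m\geq0$. If $m>0$, the map $\cO(m)\to\cO(-m)\otimes\omega_C(D)$ induced by the connection is zero. Then $\cO(m)$ is invariant and destabilizing.

The semistable points of $\con_a$ are thus exactly those with trivial underlying bundle. They all come from the affine space of triples of matrices with traces $b_i$ and sum zero. Hence $\con_a^{\mathrm{ss}}$ is connected.

On the other hand, $\hig_a^{\mathrm{ss}}$ contains the projectivizations of
\[
\left(\cO\oplus\cO,\begin{pmatrix}a&0\\0&0\end{pmatrix}\right)
\qquad\text{and}\qquad
\left(\cO(1)\oplus\cO,\begin{pmatrix}a&0\\1&0\end{pmatrix}\right),
\]
where $1$ denotes an isomorphism $\cO(1)\cong\omega_{C'}(D')$. The second is stable because $\cO(1)$ is not invariant. The parity of the degree is locally constant, so $\hig_a^{\mathrm{ss}}$ is disconnected. \qed

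\end{document}
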